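\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lin}{\mathcal{L}}

\begin{document}

\title[The BPBp between spaces of vector-valued functions]{The Bishop-Phelps-Bollob\'as property for operators between spaces of vector-valued continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $(C_0(L,X),C_0(\Omega,Y))$ has the Bishop-Phelps-Bollob\'as property for all locally compact Hausdorff spaces $L$ and $\Omega$ when $X$ and $Y$ are uniformly convex. Over the complex field, uniform complex convexity of $Y$ is enough. We also prove that $(C_0(L),C_0(\Omega,Y))$ has the property for every finite-dimensional $Y$. Three counterexamples rule out natural extensions of these results.
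\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a quantitative form of the Bishop-Phelps theorem for operators on spaces of continuous functions. Bishop and Phelps \cite{BP} proved that every functional on a Banach space is a limit of norm attaining functionals. Bollob\'as \cite{Bol} added that a point where the functional almost attains its norm can be approximated at the same time. Acosta, Aron, Garc\'ia and Maestre formulated the corresponding property for operators. Below, Banach spaces are nonzero and are taken over $\K=\mathbb R$ or $\mathbb C$. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$.

\begin{definition}[\cite{AAGM}]
A pair $(E,Z)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if each $0<\eps<1$ admits $\eta(\eps)>0$ as follows. Whenever $T\in S_{\Lin(E,Z)}$ and $x\in S_E$ satisfy $\|Tx\|>1-\eta(\eps)$, one can find $S\in S_{\Lin(E,Z)}$ and $u\in S_E$ with
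\[ \|Su\|=1,\qquad \|u-x\|<\eps,\qquad \|S-T\|<\eps. \]
\end{definition}

Let $Y$ be uniformly convex. The BPBp was obtained for $(\ell_\infty^n,Y)$ in \cite{AAGM} and for $(c_0,Y)$ in \cite{Kim}. Kim and Lee \cite{KL} then proved it for the real pair $(C(K),Y)$ and every compact Hausdorff space $K$. Acosta \cite{A} treated complex $C_0(L)$ with uniformly complex convex ranges. For vector-valued functions, Choi and Kim \cite{CK} proved the BPBp for $(c_0(X),Y)$ when $X$ is uniformly convex and $Y$ is uniformly (complex) convex. A class of ranges for $c_0$ which contains the uniformly convex spaces and those with property $\beta$ is given in \cite{AGKM}.

A second line of work concerns operators into $C(K)$ spaces. Johnson and Wolfe \cite{JW} showed that norm attaining operators between two real $C(K)$ spaces are dense, and the BPBp for these pairs is proved in \cite{ABC}. The complex case was settled only in 2026, by Garc\'ia, Maestre and Rodr\'iguez-Vidanes \cite{GMR} for density and by Dantas and del R\'io \cite{DR} for the BPBp. For compact operators, the BPBp passes from a range $Y$ to the range $C_0(\Omega,Y)$ \cite{DGMM,GS}. There is no such principle for all operators, because norm attaining operators from $L_1[0,1]$ to $C[0,1]$ are not dense \cite{S}.

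Our first result, Theorem~\ref{main}, joins the two lines. It gives the BPBp for
\[ \big(C_0(L,X),\,C_0(\Omega,Y)\big) \]
whenever $X$ is uniformly convex and $Y$ is uniformly (complex) convex. The function $\eta$ is explicit and does not depend on $L$ or $\Omega$. The theorem of Kim and Lee is the case where $X=\mathbb R$, $L$ is compact and $\Omega$ is a point. The theorems just quoted from \cite{A,CK,ABC,GMR,DR} are special cases too. Among strictly convex spaces $Y$, the hypothesis is also necessary (Corollary~\ref{iff}).

Our second result, Theorem~\ref{fin}, removes all convexity assumptions in finite dimension: $(C_0(L),C_0(\Omega,Y))$ has the BPBp for \emph{every} finite-dimensional $Y$. To our knowledge this is new even for $(c_0,Y)$.

One would like to assume in Theorem~\ref{main} only that $(X,Y)$ has the BPBp. Section~3 shows that this is impossible even for a Hilbert range: $(C(K,M_2),\ell_2)$ has the BPBp only when $K$ is finite. Here $M_2$ is the space of $2\times2$ matrices with the operator norm. In particular, the theorem of Kim and Lee does not extend to $C^*$-algebras. We also show that it fails for the disc algebra, and that Theorem~\ref{fin} fails for functions with values in a uniformly convex space. We do not characterize all spaces $Y$ for which $(C(K),Y)$ has the BPBp, and we do not claim that our function $\eta$ is optimal.

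\section{Main Results}

For $0<\eps\le1$, put
\begin{align*}
\delta_X(\eps)&=\inf\big\{1-\tfrac12\|x+z\|: x,z\in B_X,\ \|x-z\|\ge\eps\big\},\\
\gamma_Y(\eps)&=\inf\big\{1-\|y\|: \|v\|\ge\eps,\ \|y+\lambda v\|\le1\text{ for all }\lambda\in B_\K\big\}.
\end{align*}
Both numbers are at most $\eps$. The space $X$ is uniformly convex when $\delta_X>0$, and we call $Y$ \emph{uniformly $\K$-convex} when $\gamma_Y>0$. For $\K=\mathbb R$ this is uniform convexity. For $\K=\mathbb C$ it is uniform complex convexity, a weaker property which $L_1(\mu)$ has \cite{Glo}.

We shall build norm attaining operators by iteration, as is done in \cite{JW,ABC,DR}. The following form is convenient.

\begin{proposition}\label{iter}
Let $E$ and $Z$ be Banach spaces. Suppose that for each $0<\eps\le\frac1{20}$ there is $\eta_0(\eps)>0$ with the following property. If $T\in B_{\Lin(E,Z)}$ and $x\in S_E$ satisfy $\|Tx\|>1-\eta_0(\eps)$, and if $0<\tau\le\eps$, then there are $T'\in B_{\Lin(E,Z)}$ and $x'\in S_E$ with
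\[ \|T'-T\|\le9\eps,\qquad \|x'-x\|\le9\eps,\qquad \|T'x'\|>1-4\tau. \]
Then $(E,Z)$ has the BPBp with $\eta(\eps)=\eta_0(\eps/20)$.
\end{proposition}

\begin{proof}
Put $\eps_n=2^{-n}\eps/10$ for $n\ge1$, and start from a pair $(T_1,x_1)$ with $\|T_1x_1\|>1-\eta_0(\eps_1)$. Apply the hypothesis to $(T_n,x_n)$ with $\eps_n$ and $\tau=\min\{\eps_n,\eta_0(\eps_{n+1})/4\}$, and call the result $(T_{n+1},x_{n+1})$. Since $\sum 9\eps_n<\eps$, the two sequences converge to $S\in B_{\Lin(E,Z)}$ and $u\in S_E$ with $\|S-T_1\|<\eps$ and $\|u-x_1\|<\eps$. Moreover, $\|Su\|=\lim\|T_nx_n\|=1$.
\end{proof}

Let $\Gamma$ be a set. We call a closed subspace $E$ of $\ell_\infty(\Gamma,X)$ an \emph{$X$-valued cutoff space} if
\[ \theta(\|g(\cdot)\|)\,f\in E\quad\text{for all }f,g\in E\text{ and all continuous }\theta:[0,\infty)\to[0,1]. \]
Examples are $X$ itself, $C_0(L,X)$, $\ell_\infty(X)$, and the bounded continuous $X$-valued functions on any topological space. For a unital uniform algebra $A\subset C(K)$ and a complex space $Y$, write
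\[ A(K,Y)=\{F\in C(K,Y): y^*\circ F\in A\text{ for all }y^*\in Y^*\}. \]

\begin{theorem}\label{main}
Let $X$ be uniformly convex and let $Y$ be uniformly $\K$-convex. Let $E$ be an $X$-valued cutoff space, and let $Z$ be a $Y$-valued cutoff space or a space $A(K,Y)$. Then $(E,Z)$ has the BPBp with
\[ \eta(\eps)=\frac{\eps}{20}\,\delta_X\Big(\frac\eps{60}\Big)\,\gamma_Y\Big(\frac\eps{20}\Big). \]
In particular, this holds for $(C_0(L,X),C_0(\Omega,Y))$ for all locally compact Hausdorff spaces $L$ and $\Omega$.
\end{theorem}

The proof rests on two lemmas, one about the range and one about the domain.

\begin{lemma}\label{range}
Let $Z$ be as in Theorem~\ref{main}. Let $F\in Z$, $0\le b<\|F\|$ and $0<\tau<1$, and put $V=\{s:\|F(s)\|>b\}$. There is a scalar function $\chi$ with $\chi Z\subset Z$ such that $|\chi|+|1-\chi|\le1+\tau$ everywhere, $|\chi|\le\tau$ outside $V$, and $\chi(s_1)=1$ for some $s_1\in V$.
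\end{lemma}

\begin{proof}
For a cutoff space, fix $s_1\in V$ and take $\chi=\theta(\|F(\cdot)\|)$, where $\theta=0$ on $[0,b]$ and $\theta(\|F(s_1)\|)=1$.

Let $Z=A(K,Y)$. The open set $V$ meets the Choquet boundary of $A$, because $\|y^*\circ F\|>b$ for some $y^*\in B_{Y^*}$. For any such open set, the Urysohn lemma of Cascales, Guirao and Kadets \cite[Lemma 2.5]{CGK} gives $\chi\in A$ and $s_1\in V$ with $\chi(s_1)=\|\chi\|=1$, $|\chi|<\tau/2$ outside $V$, and $|\chi|+(1-\tau/2)|1-\chi|\le1$ on $K$.
\end{proof}

The next lemma carries a point near $x$ to $z$ by a contraction. This idea appears for $c_0(X)$ in \cite{CK}, and the use of disjoint supports comes from \cite{KL,A}. What matters here is that one contraction works for all operators $R$ at once.

\begin{lemma}\label{domain}
Let $E$ and $Y$ be as in Theorem~\ref{main}. Let $x\in S_E$, $z\in B_E$ and $0<\eps<1$. Put $\delta=\delta_X(\eps/3)$ and $\gamma=\gamma_Y(\eps)$. There are $x'\in S_E$ and $U\in B_{\Lin(E,E)}$ such that $\|x'-x\|\le2\eps$, $Ux'=z$, and
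\[ \|RU-R\|\le3\eps\quad\text{for every }R\in B_{\Lin(E,Y)}\text{ with }\|R(x+z)\|>2-\delta\gamma. \]
\end{lemma}

\begin{proof}
Let $d(t)=\|x(t)-z(t)\|$ and
\[ u=x+\frac{\eps}{\max\{d,\eps\}}\,(z-x). \]
Then $u\in B_E$, $\|u-x\|\le\eps$, and $u=z$ on $\{d\le\eps\}$. Put $r=\|u\|\in[1-\eps,1]$ and $x'=u/r$, so that $\|x'-x\|\le2\eps$. Choose $\psi\in S_{E^*}$ with $\psi(x')=1$. Choose continuous functions $\rho,h$ of $d$, with values in $[0,1]$, such that
\begin{align*}
\rho&=1\text{ on }\{d\le\eps/3\},& \rho&=0\text{ on }\{d\ge2\eps/3\},\\
h&=1\text{ on }\{d\le2\eps/3\},& h&=0\text{ on }\{d\ge\eps\}.
\end{align*}
Define
\[ Uf=r\,hf+\psi(f)(1-h)z\qquad(f\in E). \]
Then $\|U\|\le1$ and $Ux'=hu+(1-h)z=z$.

Let $R$ be as in the statement, and put $m=(x+z)/2$ and $w=\rho m$. At points where $\rho<1$ we have $\|m(t)\|\le1-\delta$. Hence $m+\delta(1-\rho)m\in B_E$. This function equals $(1+\delta)m-\delta w$, so
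\[ \delta\|Rw\|\ge(1+\delta)\|Rm\|-1>\delta-\tfrac12(1+\delta)\delta\gamma\ge\delta(1-\gamma). \]
For $f\in B_E$, let $v=\frac12(1-h)(\psi(f)z-f)\in B_E$. At each point one of $v,w$ vanishes, so $\|Rw+\lambda Rv\|\le1$ for all $\lambda\in B_\K$. As $\|Rw\|>1-\gamma$, we get $\|Rv\|<\eps$. Finally, $Uf-f=(r-1)hf+2v$, and so $\|RUf-Rf\|\le3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check the hypothesis of Proposition~\ref{iter} with $\eta_0=\eps\delta\gamma<\eps$, where $\delta$ and $\gamma$ are as in Lemma~\ref{domain}. Let $T$, $x$ and $\tau$ be given. Write $T_sf=(Tf)(s)$, so that $T_s\in B_{\Lin(E,Y)}$.

We begin with a rank one perturbation, similar to the one in \cite{Kim,KL}. Take $\varphi\in S_{E^*}$ with $\varphi(x)=1$, and set
\[ Pf=(1-\eps)f+\eps\varphi(f)x,\qquad a=\|TP\|. \]
Then $\|P\|\le1$, $Px=x$ and $\|TP-T\|\le2\eps$. Thus $1-\eta_0<a\le1$. Put $b=\max\{1-\eta_0,(1-\tau)a\}<a$, and choose $z\in B_E$ with $\|TPz\|>b$. After multiplying $z$ by a scalar of modulus one, we may assume that $c=\varphi(z)\ge0$. Let
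\[ V=\{s:\|T_sPz\|>b\}. \]
Since $Pz=\eps c(x+z)+(1-\eps-\eps c)z$, every $s\in V$ satisfies
\[ 1-\eta_0<1-\eps+\eps c\,\big(\|T_s(x+z)\|-1\big). \]
As $0\le c\le1$ and $\eta_0<\eps$, it follows that $\|T_s(x+z)\|>2-\eta_0/\eps=2-\delta\gamma$.

Take $x'$ and $U$ from Lemma~\ref{domain}. For all $s\in V$ we obtain
\[ \|T_sPU-T_sP\|\le(1-\eps)\|T_sU-T_s\|+\eps\|U-I\|\le5\eps. \]
Take $\chi$ and $s_1$ from Lemma~\ref{range}, applied to $F=TPz$, and define $Q\in\Lin(E,Z)$ by
\[ Qf=(1-\chi)\,TPf+\chi\,TPUf. \]
Then $\|Q\|\le(1+\tau)a$. Considering separately the points inside and outside $V$, we find that
\[ \|Q-TP\|\le\max\{5\eps(1+\tau),2\tau\}\le6\eps. \]
Also $(Qx')(s_1)=T_{s_1}Pz$, so $\|Qx'\|>(1-\tau)a$.

Let $T'=Q/((1+\tau)a)$. Then $\|T'\|\le1$ and $\|T'-Q\|\le|1-(1+\tau)a|\le\eps$. Therefore $\|T'-T\|\le9\eps$ and
\[ \|T'x'\|>\frac{1-\tau}{1+\tau}>1-2\tau. \qedhere\]
\end{proof}

Each step only composes $T$ with bounded operators and takes sums. So the norm attaining operator is compact, or weakly compact, whenever $T$ is.

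Call $Y$ \emph{strictly $\K$-convex} if the conditions $\|y\|=1$ and $\|y+\lambda v\|\le1$ for all $\lambda\in B_\K$ force $v=0$. Every strictly convex space has this property. The necessity in the next statement extends an observation made for $c_0$ in \cite{Kim}.

\begin{corollary}\label{iff}
Let $X$ be uniformly convex, let $Y$ be strictly $\K$-convex, and let $L$ have at least two points. Then $(C_0(L,X),C_0(\Omega,Y))$ has the BPBp if and only if $Y$ is uniformly $\K$-convex.
\end{corollary}

\begin{proof}
Suppose that $\|y_n+\lambda v_n\|\le1$ for all $\lambda\in B_\K$, that $\|y_n\|\to1$, and that $\inf\|v_n\|>0$. Take $t_1\ne t_2$ in $L$ and disjointly supported $h_1,h_2\in C_0(L)$ with $h_i(t_i)=\|h_i\|=1$. Take also $0\le\chi\in S_{C_0(\Omega)}$, and $x\in S_X$, $x^*\in S_{X^*}$ with $x^*(x)=1$. The contractions
\[ T_nf=\chi\cdot\big(x^*(f(t_1))\,y_n+x^*(f(t_2))\,v_n\big) \]
satisfy $\|T_n(h_1x)\|\to1$.

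The BPBp would give norm one $S_n$ and $g_n$, and points $s_n$, with $\|(S_ng_n)(s_n)\|=1$, $\|S_n-T_n\|\to0$ and $g_n\to h_1x$. Necessarily $\chi(s_n)\to1$. For large $n$ we have $\|g_n+\lambda h_2x/2\|\le1$ for all $\lambda\in B_\K$, so $S_n(h_2x)(s_n)=0$. But $T_n(h_2x)(s_n)=\chi(s_n)v_n$, a contradiction.
\end{proof}

We turn to ranges with no convexity assumption.

\begin{theorem}\label{fin}
Let $Y$ be a finite-dimensional Banach space. Then the pair $(C_0(L),C_0(\Omega,Y))$ has the BPBp for all locally compact Hausdorff spaces $L$ and $\Omega$, with a function $\eta$ depending only on $Y$.
\end{theorem}

Fix an inner product on $Y$ whose norm satisfies $\|\cdot\|\le|\cdot|$, and an orthonormal basis $(e_i)$. For a finite measure $\mu$ and $v\in L_1(\mu,Y)$, put
\[ N_\mu(v)=\sup_{y^*\in B_{Y^*}}\int|y^*v|\,d\mu. \]
Passing to coordinates gives $\int|v|\,d\mu\le C\,N_\mu(v)$, where $C$ depends only on $Y$. By the Riesz theorem, every operator from $C_0(L)$ to $Y$ has the form $f\mapsto\int fv\,d\mu$, with $\mu$ a finite positive Radon measure and $|v|=1$. Its norm is $N_\mu(v)$.

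\begin{lemma}\label{compact}
For each $\eps>0$ there is $\eta_1>0$, depending only on $\eps$ and $Y$, with the following property. Let $\mu$ be a finite measure, $A$ a measurable set, and $v$ a measurable function with $|v|=1$, $N_\mu(v)\le1$ and $\|\int_Av\,d\mu\|>1-\eta_1$. Then there is $w\in L_1(\mu,Y)$ with
\[ \int|w-v|\,d\mu<\eps,\qquad N_\mu(w)\le1,\qquad \Big\|\int_Aw\,d\mu\Big\|=1. \]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\mu_n,A_n,v_n)$ with $\|\int_{A_n}v_n\,d\mu_n\|\to1$. Let $\Sigma$ be the Euclidean sphere of $Y$. Let $\nu_n$ be the image of $\mu_n$ under the map $\Phi_n=(v_n,1_{A_n})$ into $\Sigma\times\{0,1\}$, whose points we denote by $(u,i)$. These measures have mass at most $C$, so we may assume that $\nu_n\to\nu$ weak$^*$. Then
\[ N_\nu(u)\le1\qquad\text{and}\qquad\Big\|\int_{\{i=1\}}u\,d\nu\Big\|=1. \]

Partition $\Sigma\times\{0,1\}$ into finitely many Borel sets $D_j$ with $\nu$-null boundaries, such that on each $D_j$ the coordinate $i$ is constant and $u$ oscillates by at most $\alpha=\eps/(4C)$. Then $\nu_n(D_j)\to\nu(D_j)$. For large $n$, define
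\[ w_n=\frac1{\nu_n(D_j)}\int_{D_j}u\,d\nu\quad\text{on }\Phi_n^{-1}(D_j) \]
if $\nu(D_j)>0$, and $w_n=0$ there if $\nu(D_j)=0$. The integral of $w_n$ over $\Phi_n^{-1}(D_j)$ is $\int_{D_j}u\,d\nu$. Hence $N_{\mu_n}(w_n)\le1$ and $\|\int_{A_n}w_n\,d\mu_n\|=1$. Comparing $v_n$ and $w_n$ on $\Phi_n^{-1}(D_j)$ with one value of $u$ on $D_j$, we get
\[ \int|w_n-v_n|\,d\mu_n\le2\alpha C+\sum_j|\nu_n(D_j)-\nu(D_j)|. \]
The right side is eventually less than $\eps$, which is a contradiction.
\end{proof}

The lemma corrects an operator at one point of $\Omega$. We extend the correction to a neighbourhood by the argument behind Reshetnyak's continuity theorem \cite{R}.

\begin{proof}[Proof of Theorem~\ref{fin}]
We check the hypothesis of Proposition~\ref{iter} with $\eta_0=\eps\eta_1/2$, where $\eta_1<1$ comes from Lemma~\ref{compact}. Let $\|T\|\le1$, $\|f\|=1$, $\|Tf\|>1-\eta_0$ and $0<\tau\le\eps$. Write
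\[ T_sk=(Tk)(s)=\int kv_s\,d\mu_s,\qquad|v_s|=1,\qquad \mu_s(L)\le C. \]

\emph{Step 1: the choice of a point.} For $g=\sum g_ie_i\in C_0(L,Y)$, the function
\[ s\mapsto\int\langle v_s,g\rangle\,d\mu_s=\sum_i\langle T_s\overline{g_i},e_i\rangle \]
is continuous. The supremum of its real part over $|g|\le1$ is $\mu_s(L)$. So $s\mapsto\mu_s(L)$ is bounded and lower semicontinuous. Since $\Omega$ is a Baire space, this function is continuous at some point $s_0$ of the nonempty open set $\{s:\|T_sf\|>1-\eta_0\}$. Put $\mu=\mu_{s_0}$ and $v=v_{s_0}$.

If $|g|\le1$, then
\[ \int|v_s-g|^2\,d\mu_s\le2\Big(\mu_s(L)-\re\int\langle v_s,g\rangle\,d\mu_s\Big). \]
The right side is continuous at $s_0$, and a suitable $g$ makes it arbitrarily small there. Thus, for every $\sigma>0$, there is $g\in C_0(L,Y)$ such that
\begin{equation}\label{g}
\int|\langle v_s,g\rangle-1|\,d\mu_s\le\int|v_s-g|\,d\mu_s<\sigma\quad\text{for all $s$ near $s_0$.}
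\end{equation}
For $k\in C_0(L)$, the function $s\mapsto\int k\,d\mu_s$ is therefore, near $s_0$, within $\sigma\|k\|$ of the continuous function $s\mapsto\int k\langle v_s,g\rangle\,d\mu_s$. Hence $\mu_s\to\mu$ weak$^*$ as $s\to s_0$.

\emph{Step 2: the correction at $s_0$.} Let $f'=f/\max\{|f|,1-\eps\}$ and $A=\{|f|\ge1-\eps\}$. Then $\|f'\|=1$, $\|f'-f\|\le\eps$, and $|f'|=1$ on $A$. Choose $y^*\in S_{Y^*}$ such that $c=y^*v$ satisfies $\re\int fc\,d\mu>1-\eta_0$. Both on $A$ and outside $A$ we have
\[ \eps\big(|c|-\re(1_Af'c)\big)\le|c|-\re(fc). \]
Since $1-\eta_0<\int|c|\,d\mu\le1$, integration gives
\[ \re\int_Af'c\,d\mu>1-\eta_0-\eta_0/\eps\ge1-\eta_1. \]
Let $q=f'$ on $A$ and $q=1$ elsewhere. Apply Lemma~\ref{compact} to $qv$, and multiply the resulting function by $\bar q$. We obtain $w$ with
\[ \int|w-v|\,d\mu<\eps,\qquad N_\mu(w)\le1,\qquad\Big\|\int_Af'w\,d\mu\Big\|=1. \]
A functional in $S_{Y^*}$ which norms the last integral must annihilate $w$ almost everywhere outside $A$, because $N_\mu(w)\le1$. Hence $\|\int f'w\,d\mu\|=1$.

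\emph{Step 3: the extension.} Choose $h=\sum h_je_j\in C_0(L,Y)$ with $\int|h-w|\,d\mu<\tau$. Then choose $\sigma>0$ with $\sigma(1+\max|h|)\le\tau$, and $g$ as in \eqref{g}. Define $R:C_0(L)\to C_0(\Omega,Y)$ by
\[ R_sk=\int kh\,\langle v_s,g\rangle\,d\mu_s=\sum_{i,j}\langle T_s(kh_j\overline{g_i}),e_i\rangle\,e_j. \]
Near $s_0$, the operator $R_s$ is within $\sigma\max|h|$ of $k\mapsto\int kh\,d\mu_s$. So $\|R_{s_0}f'\|\ge1-2\tau$, and for $s$ near $s_0$,
\[ \|R_s\|\le\tau+N_{\mu_s}(h),\qquad\|R_s-T_s\|\le\tau+\int|h-g|\,d\mu_s. \]
The set $\{|y^*h|:y^*\in B_{Y^*}\}$ is compact in $C_0(L)$. By Step~1, as $s\to s_0$,
\[ N_{\mu_s}(h)\to N_\mu(h)<1+\tau,\qquad\int|h-g|\,d\mu_s\to\int|h-g|\,d\mu<\eps+2\tau. \]
Hence $\|R_s\|\le1+2\tau$ and $\|R_s-T_s\|\le\eps+3\tau$ on an open neighbourhood $W$ of $s_0$. Take a continuous $\chi:\Omega\to[0,1]$ which vanishes outside $W$ and has $\chi(s_0)=1$. Put
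\[ T'=\frac{\chi R+(1-\chi)T}{1+2\tau}. \]
Then $\|T'\|\le1$, $\|T'-T\|\le\eps+5\tau\le6\eps$, and $\|T'f'\|\ge(1-2\tau)/(1+2\tau)>1-4\tau$.
\end{proof}

\section{Counterexamples}

We first show that the BPBp of $(X,Y)$ cannot replace the uniform convexity of $X$ in Theorem~\ref{main}.

\begin{theorem}\label{matrix}
Let $K$ be a compact Hausdorff space. Over either scalar field, $(C(K,M_2),\ell_2)$ has the BPBp if and only if $K$ is finite.
\end{theorem}

Let $K$ be infinite and fix $N$. Put $D=\{\pm1\}$ in the real case and $D=\{\pm1,\pm i\}$ in the complex case. Let $\Ex$ denote the average over $\omega=(\xi,\zeta)\in D^N\times D^N$. Choose distinct points $t_\omega$ and $s_1,\dots,s_N$ in $K$, and put $\kappa=1/26$. Let $e_0,e_1,\dots$ be the basis of $\ell_2$, let $e_{ij}$ be the matrix units, and let $p$ be the constant function $e_{11}$. Define $T_N:C(K,M_2)\to\ell_2$ by
\begin{align*}
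(T_Nf)_0&=\frac12\,\Ex f_{11}(t_\omega)+\frac1{2N}\sum_{k=1}^Nf_{11}(s_k),\\
(T_Nf)_k&=\frac1{2\sqrt2}\,\Ex\big(\xi_kf_{12}(t_\omega)+\zeta_kf_{21}(t_\omega)\big)+\frac{\kappa}{2\sqrt N}f_{12}(s_k)\qquad(1\le k\le N),
\end{align*}
the other coordinates being zero. Note that $T_Np=e_0$.

\begin{lemma}\label{norm}
We have $\|T_N\|\le1+N^{-1/2}$.
\end{lemma}

\begin{proof}
For $z\in\K^N$ with Euclidean norm $|z|$, put $\beta(\xi)=\sum z_k\xi_k$ and $m=|z|^2-\max_k|z_k|^2$. We need the estimate
\begin{equation}\label{fkn}
(\Ex|\beta|)^2\le|z|^2-\kappa^2m.
\end{equation}
It is of the kind studied in \cite{FKN}, and we include a proof.

The function $Q=|\beta|^2-|z|^2$ satisfies $\Ex Q^2\ge\sum_{j\ne k}|z_j|^2|z_k|^2\ge|z|^2m$. It is a real polynomial of degree at most two in independent signs; in the complex case, write $\xi_k=(1+i)(r_k+ir_k')/2$ with signs $r_k,r_k'$. Bonami's inequality \cite{Bon} gives $\|Q\|_4\le3\|Q\|_2$, so $\|Q\|_2\le9\|Q\|_1$ by H\"older's inequality. On the other hand,
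\[ \|Q\|_1^2\le\Ex(|\beta|-|z|)^2\;\Ex(|\beta|+|z|)^2\le2\big(|z|^2-(\Ex|\beta|)^2\big)\cdot4|z|^2. \]
This proves \eqref{fkn}, since $8\cdot81<26^2$.

The trace norm of $ae_{11}+be_{12}+ce_{21}$ is $(|a|^2+(|b|+|c|)^2)^{1/2}$. Hence the functional $f\mapsto a(T_Nf)_0+\sum z_k(T_Nf)_k$ has norm at most
\[ \frac12\,\Ex\Big(|a|^2+\tfrac12\big(|\beta(\xi)|+|\beta(\zeta)|\big)^2\Big)^{1/2}+\frac1{2N}\sum_k\big(|a|^2+\kappa^2N|z_k|^2\big)^{1/2}. \]
Replacing a largest coordinate of $z$ by zero in the last sum costs at most $N^{-1/2}|z|$. Concavity of the square root and \eqref{fkn} then bound the whole expression by
\[ \tfrac12\big(|a|^2+2|z|^2-\kappa^2m\big)^{1/2}+\tfrac12\big(|a|^2+\kappa^2m\big)^{1/2}+N^{-1/2}|z|. \]
By concavity again, this is at most $(|a|^2+|z|^2)^{1/2}+N^{-1/2}|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
If $K$ is finite, the domain has finite dimension $d$. Every operator then takes values in an isometric copy of $\ell_2^d$, and pairs of finite-dimensional spaces have the BPBp \cite{AAGM}.

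Let $K$ be infinite and suppose that the BPBp holds. By Lemma~\ref{norm} there are norm one $S_N$ and $g_N$ with $\|S_Ng_N\|=1$, $\|S_N-T_N\|\to0$ and $g_N\to p$. We take $N$ large and omit it from the notation when convenient.

\emph{Step 1: we may assume that $Sp=e_0$.} The top spectral projection of $g(t)^*g(t)$ has rank one, is continuous in $t$, and is uniformly close to $e_{11}$. Normalizing its first column gives a continuous unit eigenvector $v_1(t)$. Put $u_1=gv_1/|gv_1|$. Complete $u_1$ and $v_1$ to unitaries $u$ and $v$ by the rule
\[ \begin{pmatrix}\alpha\\ \beta\end{pmatrix}\mapsto\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix}. \]
Then $u,v\to I$ uniformly as $N\to\infty$, and $u^*gv$ is diagonal with a positive first entry. Replacing $S$ by $f\mapsto S(ufv^*)$, we may assume that $g$ itself has this form. Then $\|g\pm(p-g)\|\le1$, so $Sp=Sg$ by strict convexity. This unit vector tends to $e_0$. Composing $S$ with a unitary close to the identity, we get
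\[ Sp=e_0,\qquad\|S\|=1,\qquad\eps:=\|S-T_N\|\to0. \]

\emph{Step 2: a second order inequality.} Strict convexity gives $S(he_{22})=0$ for all $h\in C(K)$. The functional $h\mapsto(S(he_{11}))_0$ is a probability measure $\mu$. We claim that
\begin{equation}\label{second}
\|S(be_{12}+ce_{21})\|^2\le\int\max\{|b|,|c|\}^2\,d\mu\qquad(b,c\in C(K)).
\end{equation}
Let $r=\max\{|b|,|c|\}+\sigma$ with $\sigma>0$. For small real $t$, put $\rho=(1-t^2r^2)^{1/2}$ and
\[ f_t=\begin{pmatrix}1&0\\0&c/r\end{pmatrix}\begin{pmatrix}\rho&tr\\tr&-\rho\end{pmatrix}\begin{pmatrix}1&0\\0&b/r\end{pmatrix}. \]
Then $\|f_t\|\le1$. With $w=S(be_{12}+ce_{21})$, we have $Sf_t=e_0+tw-\frac12t^2S(r^2e_{11})+O(t^4)$. Thus
\[ 1\ge\|Sf_t\|^2=1+2t\re w_0+t^2\Big(\|w\|^2-\int r^2\,d\mu\Big)+O(|t|^3). \]
The linear term must vanish, and the quadratic coefficient must be nonpositive. Letting $\sigma\to0$ proves \eqref{second}.

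\emph{Step 3: the contradiction.} Choose continuous functions $h_\omega,h_k:K\to[0,1]$ with pairwise disjoint supports and $h_\omega(t_\omega)=h_k(s_k)=1$. Put $m_k=\int h_k^2\,d\mu$, so that $\sum m_k\le1$. Define
\[ a_k=\Big(S\sum_\omega h_\omega(\bar\xi_ke_{12}+\bar\zeta_ke_{21})\Big)_k,\qquad b_k=\big(S(h_ke_{12})\big)_k. \]
Comparison with $T_N$ gives $|a_k|\ge2^{-1/2}-\eps$ and $\int(\sum h_\omega)^2\,d\mu\le\frac12+\eps$. By \eqref{second},
\[ |\lambda a_k+\lambda'b_k|^2\le\big(\tfrac12+\eps\big)|\lambda|^2+m_k|\lambda'|^2\qquad(\lambda,\lambda'\in\K). \]
It follows that
\[ |b_k|^2\le m_k\Big(1-\frac{|a_k|^2}{\frac12+\eps}\Big)\le5\eps m_k, \]
and so $\sum|b_k|^2\le5\eps$. On the other hand, the parallelogram law gives
\[ \sum_k\Big|b_k-\frac\kappa{2\sqrt N}\Big|^2\le\sum_k\|(S-T_N)(h_ke_{12})\|^2\le\max_\pm\Big\|(S-T_N)\sum_k\pm h_ke_{12}\Big\|^2\le\eps^2. \]
Hence $\kappa/2\le\eps+\sqrt{5\eps}$, which is false for large $N$.
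\end{proof}

Theorem~\ref{main} allows uniform algebras in the range. They cannot be allowed in the domain, even for a two-dimensional uniformly convex range.

\begin{proposition}\label{disc}
Let $A$ be the disc algebra and let $1<p<2$. The complex pair $(A,\ell_p^2)$ fails the BPBp.
\end{proposition}

\begin{proof}
Let $Tf=(f(0),f'(0)/2)$. For $f\in B_A$ the Schwarz--Pick lemma gives $|f'(0)|\le1-|f(0)|^2$, so $\|T\|=1$. For $r_n\uparrow1$, the functions
\[ f_n(z)=\frac12\Big(1+\frac{r_n-z}{1-r_nz}\Big) \]
have norm one and satisfy $f_n(0)\to1$ and $f_n(1)=0$.

If the BPBp holds, there are norm one $S_n$ and $g_n$ with $\|S_ng_n\|=1$, $S_n\to T$ and $\|g_n-f_n\|\to0$. Put $R_nf=S_n(g_nf)$. Since $g_n(0)\to1$ and $g_n'(0)\to0$, we have $R_n\to T$ in norm. Let $\sigma_n\in A^*$ be the second coordinate of $R_n$. Then $\sigma_n(1)\to0$ and $\|\sigma_n\|\to1/2$.

Fix a large $n$, and write $y=R_n1$, a unit vector. There is a proper closed arc $J$ of the unit circle such that $|g_n|\le1/2$ on the rest of the circle. Let $k\in A$ be real on $J$, and put $M=\max_J|k|$. For small $t>0$ we have $\|g_n(1\pm itk)\|\le(1+t^2M^2)^{1/2}$. Therefore
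\[ \|y\pm itR_nk\|_p^p\le1+\tfrac p2t^2M^2. \]
Let $\rho>|y_2|$. The function $|u|^p-\frac12p(p-1)\rho^{p-2}|u|^2$ is convex on the disc $|u|\le\rho$. Average over the two signs, using this in the second coordinate and the convexity of $|u|^p$ in the first. For small $t$ we obtain $(p-1)\rho^{p-2}|\sigma_n(k)|^2\le M^2$. Letting $\rho\downarrow|y_2|$ gives
\[ |\sigma_n(k)|\le\alpha_nM,\qquad\text{where }\ \alpha_n^2=\frac{|\sigma_n(1)|^{2-p}}{p-1}\to0. \]

Let $\phi$ map the disc conformally onto the upper half-disc, with its homeomorphic extension taking $J$ onto $[-1,1]$. Polynomials in $\phi$ are dense in $A$ by Mergelyan's theorem. Each such polynomial is $k_1+ik_2$, with $k_1,k_2\in A$ real on $J$, and then $\max_J|k_j|\le\|k_1+ik_2\|$. Hence $\|\sigma_n\|\le2\alpha_n\to0$, a contradiction.
\end{proof}

Finally, Theorems~\ref{main} and~\ref{fin} cannot be merged.

\begin{proposition}\label{merge}
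There are a real uniformly convex space $X$ and a three-dimensional space $Y$ such that $(C(\{1,2\},X),Y)$ fails the BPBp.
\end{proposition}

\begin{proof}
Let $F(a,b,c)=a^2+|b|+b^2(1+c^2/4)$. For $|c|\le1$ and $b\ne0$, the last summand has a positive definite Hessian in $(b,c)$. So $F$ is convex on $\{|c|\le1\}$, and $\{F\le1,\ |c|\le1\}$ is the unit ball of a space $Y$. If $F$ is constant on a nontrivial segment, each summand is affine there. Hence every nontrivial segment in $S_Y\cap\{|c|<1\}$ lies in $\{a=\pm1,\ b=0\}$. The functionals $y^*_\pm=a\pm b/2$ have norm one, since $a+|b|/2\le(1+a^2+|b|)/2$.

Let $X_k$ be $\mathbb R^2$ with unit ball $\{a^2+|b|^{1+1/k}+2b^2\le1\}$. This ball lies between the Euclidean discs of radii $1/3$ and $1$. The defining functions are of class $C^1$, are uniformly Lipschitz on bounded sets, and stay convex when $a^2+b^2$ is subtracted. So the spaces $X_k$ are smooth and have a common modulus of convexity. Their $\ell_2$-sum $X$ is smooth, and it is uniformly convex by Day's theorem \cite{Day}.

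Let $a_k,b_k\in X^*$ be the coordinates of the $k$th summand, and let $x_k=(1,0)\in X_k$. Fix $x^*\in S_{X^*}$ and define $T_k:X\oplus_\infty X\to Y$ by
\[ T_k(x,x')=\big(a_k(x),\,b_k(x),\,x^*(x')/2\big). \]
Then $\|T_k(x_k,0)\|=1$. Also $\|T_k\|\to1$, because $|b|^{1+1/k}\to|b|$ uniformly on $[-1,1]$.

The BPBp would give norm one operators $S_k$, with $\|S_k-T_k\|\to0$, attaining their norms at points $(g_k,g_k')$ with $\|g_k-x_k\|\to0$ and $g_k'\to0$. Let $k$ be large. The convex function $\|S_k(g_k,\cdot)\|$ attains its maximum over $B_X$ at an interior point, so it equals one on $B_X$. Thus $S_k(g_k,B_X)$ is a convex subset of $S_Y\cap\{|c|<1\}$ with more than one point. Hence $S_k(g_k,0)=(1,0,c)$ for some $c$.

The two functionals $y^*_\pm S_k(\cdot,0)\in B_{X^*}$ now take the value one at $g_k$. They coincide because $X$ is smooth, so the second coordinate of $S_k(\cdot,0)$ is zero. This contradicts $\|S_k-T_k\|\to0$, since $\|b_k\|\ge1/3$.
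\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M.~D.~Acosta, \emph{The Bishop-Phelps-Bollob\'as property for operators on $C(K)$}, Banach J. Math. Anal. {\bf 10} (2016), 307--319.

\bibitem{AAGM} M.~D.~Acosta, R.~M.~Aron, D.~Garc\'ia and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for operators}, J. Funct. Anal. {\bf 254} (2008), 2780--2799.

\bibitem{ABC} M.~D.~Acosta, J.~Becerra-Guerrero, Y.~S.~Choi, M.~Ciesielski, S.~K.~Kim, H.~J.~Lee, M.~L.~Louren\c{c}o and M.~Mart\'in, \emph{The Bishop-Phelps-Bollob\'as property for operators between spaces of continuous functions}, Nonlinear Anal. {\bf 95} (2014), 323--332.

\bibitem{AGKM} M.~D.~Acosta, D.~Garc\'ia, S.~K.~Kim and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as property for operators from $c_0$ into some Banach spaces}, J. Math. Anal. Appl. {\bf 445} (2017), 1188--1199.

\bibitem{BP} E.~Bishop and R.~R.~Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. {\bf 67} (1961), 97--98.

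\bibitem{Bol} B.~Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. {\bf 2} (1970), 181--182.

\bibitem{Bon} A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier {\bf 20} (1970), 335--402.

\bibitem{CGK} B.~Cascales, A.~J.~Guirao and V.~Kadets, \emph{A Bishop-Phelps-Bollob\'as type theorem for uniform algebras}, Adv. Math. {\bf 240} (2013), 370--382.

\bibitem{CK} G.~Choi and S.~K.~Kim, \emph{The Bishop-Phelps-Bollob\'as property on the space of $c_0$-sum}, arXiv:2010.02615.

\bibitem{DGMM} S.~Dantas, D.~Garc\'ia, M.~Maestre and M.~Mart\'in, \emph{The Bishop-Phelps-Bollob\'as property for compact operators}, Canad. J. Math. {\bf 70} (2018), 53--73.

\bibitem{DR} S.~Dantas and H.~del R\'io, \emph{On the Bollob\'as theorem for complex $C(K)$-spaces}, arXiv:2607.22228.

\bibitem{Day} M.~M.~Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. {\bf 47} (1941), 504--507.

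\bibitem{FKN} E.~Friedgut, G.~Kalai and A.~Naor, \emph{Boolean functions whose Fourier transform is concentrated on the first two levels}, Adv. in Appl. Math. {\bf 29} (2002), 427--437.

\bibitem{GMR} D.~Garc\'ia, M.~Maestre and D.~L.~Rodr\'iguez-Vidanes, \emph{On a problem of Johnson and Wolfe}, arXiv:2605.28466.

\bibitem{Glo} J.~Globevnik, \emph{On complex strict and uniform convexity}, Proc. Amer. Math. Soc. {\bf 47} (1975), 175--178.

\bibitem{GS} T.~Grando and E.~R.~Santos, \emph{Stability results for norm attaining operators with range in vector-valued continuous function spaces}, arXiv:2506.17762.

\bibitem{JW} J.~Johnson and J.~Wolfe, \emph{Norm attaining operators}, Studia Math. {\bf 65} (1979), 7--19.

\bibitem{Kim} S.~K.~Kim, \emph{The Bishop-Phelps-Bollob\'as theorem for operators from $c_0$ to uniformly convex spaces}, Israel J. Math. {\bf 197} (2013), 425--435.

\bibitem{KL} S.~K.~Kim and H.~J.~Lee, \emph{The Bishop-Phelps-Bollob\'as property for operators from $C(K)$ to uniformly convex spaces}, arXiv:1407.7872.

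\bibitem{R} Yu.~G.~Reshetnyak, \emph{Weak convergence of completely additive vector functions on a set}, Siberian Math. J. {\bf 9} (1968), 1039--1045.

\bibitem{S} W.~Schachermayer, \emph{Norm attaining operators on some classical Banach spaces}, Pacific J. Math. {\bf 105} (1983), 427--438.

\end{thebibliography}
\end{document}
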